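\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathrm B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}

\title{Vector bundles on rational surfaces over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

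\begin{document}

\begin{abstract}
We study the birational geometry of moduli spaces of stable vector bundles on a rational surface over a perfect field, for arbitrary rank, Chern classes and polarization. We determine the stable birational type of every geometrically irreducible component from an explicit numerical invariant. In characteristic zero we also determine the birational type of all components of large dimension. In rank two, every component is either rational or birational to the product of a projective space and a twisted form of $M_{0,m}$. Over every number field, and in every rank at least two, some components are not stably rational.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of stable bundles on a rational surface are expected to be close to rational themselves. Over an algebraically closed field, several results support this expectation.

\begin{itemize}
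\item Schofield \cite{Sc} reduced the birational classification of moduli spaces of bundles on $\PP^2$ to that of tuples of matrices up to conjugation.
\item Costa and Mir\'o-Roig \cite{CM} proved rationality in rank two for large second Chern class.
\item Walter \cite{Wa} proved irreducibility and unirationality in every rank for polarizations with $H\cdot(K_X+F)<0$, where $F$ is the fibre of a ruling. For other polarizations there can be several components, as Coskun and Huizenga \cite{CH} showed.
\end{itemize}

Aprodu, Costa and Mir\'o-Roig \cite[Theorems 4.4 and 4.5]{ACM} removed all conditions on the Chern classes and the polarization in rank two. Over an algebraically closed field of characteristic zero, they proved that every irreducible component is rational or stably rational.

\medskip

Our aim is to find what replaces this theorem in arbitrary rank and over an arbitrary perfect field $k$. Let $X$ be a $k$-rational surface, and let $M$ be a geometrically irreducible component of a moduli space of stable bundles on $X$. In Section \ref{sec:invariants} we attach to $M$ an explicit integer $g_M(k')$ for each finite extension $k'/k$. Under Walter's inequality it is
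\[
\gcd\bigl(r,\ \chi,\ c_1\cdot\Pic X_{k'}\bigr).
\]
In Theorem \ref{thm:stable} we prove that the function $g_M$ determines the stable birational type of $M$ over $k$. More precisely, $M$ is stably birational to the space of pairs of matrices modulo conjugation by the units of an explicit algebra $\prod\Mat_{d_i}(k_i)$. Every such type occurs (Proposition \ref{prop:occur}). In particular $M$ is always $k$-unirational, and it is stably $k$-rational if it carries a universal family. In characteristic zero, Theorem \ref{thm:large} removes the word ``stably'' for all components whose dimension exceeds a bound depending only on $X$ and $r$.

In rank two we need no hypothesis on the dimension or the characteristic. By Theorem \ref{thm:two}, $M$ is either $k$-rational or birational to $M_{0,L}\times\PP^N$. Here $M_{0,L}$ is the form of the moduli space $M_{0,m}$ of pointed rational curves attached to an explicit \'etale algebra $L$ of degree $m$. The component is rational if it carries a universal family, or if $k$ is algebraically closed or real closed. This contains the theorem of \cite{ACM}. Its conclusion, however, does not extend to all fields. In Section \ref{sec:irrational} we give a $\QQ$-rational cubic surface whose rank-two moduli spaces are rational for odd $c_2$ and not stably rational for even $c_2$. We also give counterexamples in every rank $r\ge2$ over every number field.

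Two questions remain open here. For $r\ge3$, in small dimension or positive characteristic, we obtain only the stable type. Also, we do not decide in general which of the models are rational; this includes the classical problem of matrix invariants.

The proof starts from the Harder--Narasimhan filtration on the generic fibre of a ruling, which in rank two and for unequal splitting gives the canonical extension of \cite{ACM}. We treat its factors by Walter's reductions \cite{Wa}. We keep track of the Brauer class by vector bundles of weight one, a technique due to King and Schofield \cite{KS} and formulated for stacks by Hoffmann \cite{Ho}. The closest arithmetic results concern other moduli spaces. Florence and Reichstein \cite{FR} and Hassett, Tschinkel and Zhang \cite{HTZ} showed that forms of $M_{0,m}$ are rational for odd $m$ and need not be stably rational for even $m\ge6$. Iyer \cite{Iy} proved that twisted quiver moduli are unirational, and stably rational under a coprimality condition.

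\medskip

\noindent{\bf Notation:} The field $k$ is perfect, and birational maps and rationality are understood over $k$. The surface $X$ is smooth, projective and rational. We write $M_H(r,c_1,c_2)$ for the moduli scheme of geometrically slope-stable bundles on $(X,H)$. A \emph{component} $M$ is an irreducible component which is geometrically irreducible, with its reduced structure. Every irreducible component over $\bar k$ is of this kind over its field of definition. The stack $\mathcal M$ of bundles in $M$ is a $\Gm$-gerbe over $M$. Its class $\alpha_M\in\Br k(M)$ is the obstruction to a universal family on a dense open subset. Weil restriction is denoted by $R_{k'/k}$.

\section{Background}
\label{sec:background}

We first set up a notion of stable birational equivalence that remembers the scalar automorphisms. Unless stated otherwise, stacks are algebraic, geometrically integral and locally of finite type over a field, with affine stabilizers. Two stacks are birational if they have isomorphic dense open substacks. The field of rational functions on $\mathcal X$ is $k(\mathcal X)$.

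\begin{defn}
A stack $\mathcal X$ is \emph{weighted} if it comes with homomorphisms $\Gm(T)\to\Aut(\xi)$, for $\xi\in\mathcal X(T)$, compatible with pullbacks and isomorphisms. Stacks of sheaves are weighted by scalars, and products are weighted diagonally. A sheaf on $\mathcal X$ has \emph{weight} $w$ if $\lambda\in\Gm$ acts on it by $\lambda^w$.

A \emph{tower} is a composition of morphisms of weighted stacks, each of which is a dense open immersion or a torsor under a vector bundle. We write $\mathcal X\approx\mathcal Y$ if some weighted stack is a tower over both.
\end{defn}

For example, a vector bundle of weight zero is a tower. Taking fibre products shows that $\approx$ is an equivalence relation. It is compatible with products and with extension of the ground field.

We call $\mathcal X$ \emph{generically simple} if $\Gm$ is the whole automorphism group scheme on a dense open substack. Then $\mathcal X$ is birational to a $\Gm$-gerbe over a variety and defines a class in $\Br k(\mathcal X)$. The following is the no-name lemma in this setting.

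\begin{lem}
\label{lem:noname}
Let $\mathcal T\to\mathcal X$ be a tower with $\mathcal X$ generically simple. Then $\mathcal T$ is generically simple, $k(\mathcal T)$ is purely transcendental over $k(\mathcal X)$, and the Brauer class of $\mathcal T$ is the pullback of that of $\mathcal X$.
\end{lem}

\begin{proof}
Since the weight lifts, $\Gm$ acts trivially on the fibres of each torsor. Over a dense open set the torsor therefore descends from the gerbe to the underlying variety, where it is Zariski locally trivial.
\end{proof}

\begin{defn}
A \emph{matrix algebra} is a nonzero algebra $A=\prod_i\Mat_{d_i}(k_i)$, with finitely many factors and $k_i/k$ finite. We write $\B A$ for the classifying stack of $A^\times=\prod R_{k_i/k}\GL_{d_i}$, weighted by scalars. Its $T$-points are tuples of vector bundles of rank $d_i$ on $T_{k_i}$. For $k'/k$ finite, put
\[
g_A(k')=\gcd\{\,d_i[k'':k']\ :\ k''\text{ a field factor of some }k_i\otimes_kk'\,\}.
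\]
This is the gcd of the $k'$-dimensions of the simple $A\otimes k'$-modules. Put $U_A=\bigoplus k_i^{d_i}$ and
\[
\mathcal Z_A=[\End_k(U_A)^2/A^\times],
\]
where the action is by conjugation. This stack is generically simple, since a general pair of matrices generates $\End_k(U_A)$. We let $Z_A$ be a variety with function field $k(\mathcal Z_A)$.
\end{defn}

\begin{prop}
\label{prop:algebras}
Let $A$ and $A'$ be matrix algebras.
\begin{itemize}
\item[(a)] If $g_A(k')$ divides $d$ for every factor $\Mat_d(k')$ of $A'$, then $\B A\approx\B A\times\B A'$.
\item[(b)] The Brauer class of $\mathcal Z_A$ has order $g_A(k')$ in $\Br k'(Z_A)$.
\item[(c)] $\B A\approx\B A'$ if and only if $g_A=g_{A'}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Fix $k'$ and put $\mathcal C_d=\B\Mat_d(k')$, with tautological bundle $\mathcal U_d$; for $d=0$ this is a point. Let $I$ be the set of $d\ge0$ with $\B A\times\mathcal C_d\approx\B A$.

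Suppose that $\mathcal X\approx\B A$ and that $\mathcal X_{k'}$ carries a bundle $\mathcal W$ of weight one and rank $d$. Then $R_{k'/k}\Hom(\mathcal W,\mathcal U_d)$ is a bundle of weight zero on $\mathcal X\times\mathcal C_d$, and its open substack of isomorphisms is $\mathcal X$. Hence $d\in I$. It follows that $I$ contains the dimensions of the simple $A\otimes k'$-modules, and that it contains the multiples of its elements.

Let $a\le b$ lie in $I$. Take for $\mathcal X$ the stack of fibrewise injections $\mathcal U_a\to\mathcal U_b$ over $\B A\times\mathcal C_a\times\mathcal C_b$. It is a tower over this product, and the cokernel shows that $b-a\in I$. By Euclid's algorithm, $I$ contains all multiples of $g_A(k')$. Apply this to each factor of $A'$.

(b) We may assume $k'=k$. The order of a $\Gm$-gerbe over a field generates the group of weights of its line bundles. A line bundle on the generic gerbe extends to the smooth stack $\mathcal Z_A$, whose Picard group is the character group of $A^\times$. This group is generated by the characters $N_{k_i/k}\circ\det$, of weights $d_i[k_i:k]$.

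(c) For a factor $\Mat_d(k')$ of $A'$ we have $g_{A'}(k')\mid d$. So if $g_A=g_{A'}$, then (a) gives $\B A\approx\B A\times\B A'\approx\B A'$. The converse follows from (b) and Lemma \ref{lem:noname}, since $\mathcal Z_A$ is a tower over $\B A$.
\end{proof}

\begin{lem}
\label{lem:ext}
Let $\mathcal X'$ and $\mathcal X''$ carry flat families of weight one of sheaves $E'$ and $E''$ on $X$, with $\Ext^2(E'',E')=0$ for all pairs of members. Let $\mathcal W$ be the stack of extensions $0\to E'\to E\to E''\to0$. Then $\mathcal W$ is smooth over $\mathcal X'\times\mathcal X''$ with geometrically irreducible fibres, and $\mathcal W\approx\mathcal X'\times\mathcal X''$. Over a dense open substack of the product, $\mathcal W$ is a gerbe with group $\Hom(E'',E')$ over the vector bundle $\Ext^1(E'',E')$.
\end{lem}

\begin{proof}
Work over an open substack of finite type. For $n\gg0$ consider
\[
0\to N\to G=H^0(E''(n))\otimes\OO_X(-n)\to E''\to0 .
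\]
The higher Ext groups from $G$ to $E'$ vanish. By the hypothesis, so do those from $N$ to $E'$. Thus $V_0=\Hom(G,E')$ and $V_1=\Hom(N,E')$ are vector bundles of weight zero. Pushout defines a morphism $V_1\to\mathcal W$. Its fibre over an extension is the $V_0$-torsor of liftings $G\to E$. Hence $\mathcal W=[V_1/V_0]$, and all the assertions follow.
\end{proof}

We now turn to the surface. There is a smooth projective surface which is an iterated blowup, at closed points, both of $X$ and of $S=\PP^1\times\PP^1$. Pullback identifies the stack of bundles on $X$ with the open substack of bundles upstairs that are trivial on the exceptional curves. In Theorems \ref{thm:stable}, \ref{thm:large} and \ref{thm:two} we use only that $\mathcal M$ is a generically simple component of an open substack of the stack of bundles. We may therefore replace $X$ by this surface, and we assume from now on that
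\[
X=X_t\to X_{t-1}\to\dots\to X_0=S .
\]
Here $X_j$ is the blowup of a closed point $x_j\in X_{j-1}$, with residue field $k_j$ and exceptional curve $D_j\cong\PP^1_{k_j}$. Put $k_0=k$. Let $\pi\colon S\to\PP^1$ be the first projection, $F$ its fibre, and $C$ a fibre of the second projection. The letters $F$, $C$, $D_j$ also denote the total transforms on $X$.

A bundle on $\PP^1$ is \emph{rigid} if it has the form $\OO(a)^b\oplus\OO(a-1)^c$. The stack of coherent sheaves on $\PP^1$ of given rank and degree is smooth and irreducible, and in positive rank the rigid bundle is its open point. We use the following facts from \cite[Lemmas 4--6 and the proof of Proposition 2]{Wa}.

\begin{lem}
\label{lem:walter}
\begin{itemize}
\item[(a)] Let $D$ be a smooth curve and $E$ a torsion-free sheaf with $\Ext^2(E,E(-D))=0$. Near $E$, restriction to $D$ is a smooth morphism to the stack of coherent sheaves on $D$.
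\item[(b)] If $E$ is a sheaf on $S$ with $\pi_*E(-C)=R^1\pi_*E=0$, there is a natural exact sequence
\begin{equation}
\label{eqn:beilinson}
0\to\pi^*P\to E\to\pi^*Q(-C)\to0,\qquad P=\pi_*E,\quad Q=R^1\pi_*E(-C).
\end{equation}
\item[(c)] Let $\sigma\colon X_j\to X_{j-1}$ be the blowup and $0\le d<r$. Consider pairs consisting of a torsion-free sheaf $E'$ of rank $r$ on $X_{j-1}$, locally free at $x_j$, and a quotient $E'(x_j)\to W$ of its fibre, of rank $d$ over $k_j$. The formula
\[
E=\ker(\sigma^*E'\to W\otimes_{k_j}\OO_{D_j})
\]
identifies the stack of these pairs with the open stack of torsion-free sheaves on $X_j$ of type $\OO^{r-d}\oplus\OO(1)^d$ along $D_j$.
\end{itemize}
\end{lem}

The proofs do not depend on the field. In (a) both stacks are smooth and the tangent map is onto. Part (b) comes from the resolution of the diagonal of $\PP^1$. In (c) one recovers $\sigma^*E'(-D_j)$ as the kernel of the map from $E$ to the canonical quotient $\OO_{D_j}^{r-d}$ of $E|_{D_j}$. These constructions are canonical and commute with base change.

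\section{Numerical invariants of a component}
\label{sec:invariants}

In this section we filter the general bundle of a component and describe the stacks in which the factors move. For a sheaf $E$ of rank $r$ with $c_1(E)\in\Pic X$, and for $k'/k$ finite, put
\[
g_E(k')=\gcd\{\,r,\ \chi(E),\ c_1(E)\cdot D\ :\ D\in\Pic X_{k'}\,\}.
\]
Intersection numbers are computed over $\bar k$. By Riemann--Roch, $g_E$ does not change if $E$ is twisted by a line bundle on $X$.

\begin{defn}
A torsion-free sheaf is \emph{balanced} if its restriction to a general fibre is $\OO(a)^\rho\oplus\OO(a-1)^{r-\rho}$ with $0<\rho\le r$. It is \emph{fibrewise semistable}, of slope $a$, if $\rho=r$.
\end{defn}

Both conditions are open. If $E$ is balanced and $D\cdot F=0$, restriction to a general fibre shows that $\Hom(E,E(K_X+D))=0$. By Serre duality, $\Ext^2(E,E(-D))=0$. Hence the stack of balanced sheaves is smooth, and Lemma \ref{lem:walter}(a) applies to fibres and to exceptional curves.

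\begin{prop}
\label{prop:balanced}
Let $\mathcal B$ be a geometrically irreducible open substack of the stack of balanced sheaves of rank $r$, and let $E$ be a member.
\begin{itemize}
\item[(a)] $\mathcal B\approx\B A$ for a matrix algebra $A$ with $g_A=g_E$, whose factors have centres among $k_0,\dots,k_t$.
\item[(b)] If $E$ is fibrewise semistable, then $\mathcal B$ is birational to a tower over
\[
\B\Aut P\times\B\Aut P'\times\prod_{j=1}^t\B\Mat_{d_j}(k_j),
\]
where $P$, $P'$ are rigid bundles of rank $r$ on $\PP^1$ and $0\le d_j<r$. Apart from open immersions, its steps are the vector bundles
\[
\Hom(P,P'),\qquad \Ext^1(P'/P,P),\qquad R_{k_j/k}\Hom(E^{(j-1)}(x_j),W_j)\quad(1\le j\le t).
\]
Here $W_j$ is tautological and $E^{(j-1)}$ is the sheaf on $X_{j-1}$ defined by the preceding steps.
\end{itemize}
\end{prop}

\begin{proof}
The class $c_1(E)$ is Galois invariant, so it is a combination of $F$, $C$ and the $D_j$. After a twist we may assume that $a=0$ and that the coefficient of $D_j$ is $-d_j$, with $0\le d_j<r$.

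\medskip
{\em Step 1: reduction to $S$.}
By Lemma \ref{lem:walter}(a), a general member is rigid on each geometric component of $D_t$. By Lemma \ref{lem:walter}(c), $\mathcal B$ is birational to the bundle $R_{k_t/k}\Hom(E^{(t-1)}(x_t),W_t)$ over $\mathcal B'\times\B\Mat_{d_t}(k_t)$. Here $\mathcal B'$ is a geometrically irreducible open stack of balanced sheaves on $X_{t-1}$. Repeating this, we arrive at such a stack $\mathcal B^{(0)}$ of sheaves $E^{(0)}$ on $S$, with
\[
\chi(E)=\chi(E^{(0)})-\sum d_j[k_j:k].
\]

\medskip
{\em Step 2: $R^1\pi_*E^{(0)}=0$ for a general member.}
Consider sheaves $G=T\oplus\bigoplus\OO(a_i)$ on $\PP^1$ of rank $r$ and Euler characteristic $\rho$, with $T$ torsion of length $\tau$. For given $\tau$ and $a_i$ they form a stratum of codimension
\[
r\tau+\sum_{i,j}\max(0,a_i-a_j-1).
\]
If $H^1(G)\ne0$, then some $a_j\le-2$, and this number is at least $h^0(G)=\rho+h^1(G)\ge2$. By Lemma \ref{lem:walter}(a), the pairs $(E^{(0)},z)$ with $H^1(E^{(0)}|_{\pi^{-1}(z)})\ne0$ have codimension at least two in $\mathcal B^{(0)}\times\PP^1$. So they do not dominate $\mathcal B^{(0)}$.

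\medskip
{\em Step 3: the stack on $S$.}
The sheaf $\pi_*E^{(0)}(-C)$ is torsion-free of rank zero, so it vanishes. A general $E^{(0)}$ is thus an extension \eqref{eqn:beilinson}, with $P$ locally free of rank $\rho$ and $Q$ of rank $r-\rho$. Conversely, in any such extension, $P$, $Q$ and the sequence are recovered from the middle term by pushforward. Hence $\mathcal B^{(0)}$ is birational to the stack of all these extensions. Moreover
\[
\Ext^i(\pi^*Q(-C),\pi^*P)=\Ext^i(Q,P)^{\oplus2},
\]
which vanishes for $i=2$.

If $\rho<r$, the general $P$ and $Q$ are rigid, and Lemma \ref{lem:ext} gives $\mathcal B^{(0)}\approx\B\Aut P\times\B\Aut Q$.

If $\rho=r$, then $Q$ is torsion and $\Hom(Q,P)=0$. So the stack of extensions is the vector bundle $\Ext^1(Q,P)^{\oplus2}$. The first copy of $\Ext^1(Q,P)$ is the stack of inclusions $P\subset P'$ with quotient $Q$. This stack is irreducible. The locus where $P$ and $P'$ are both rigid is open, and it is nonempty because a rigid bundle embeds in any rigid bundle of the same rank and larger degree. This locus is open in $[\Hom(P,P')/\Aut P\times\Aut P']$. Together with Step 1, this proves (b).

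\medskip
{\em Step 4: the algebra.}
For a rigid bundle $P=\OO(n)^b\oplus\OO(n-1)^c$, the morphism $\B(\GL_b\times\GL_c)\to\B\Aut P$ is the torsor of splittings of the canonical filtration. So it is a tower, and $\gcd(b,c)=\gcd(\operatorname{rk}P,\deg P)$. In both cases of Step 3 we obtain $\mathcal B\approx\B A$, where $g_A(k')$ is the gcd of
\[
\rho,\quad r-\rho,\quad\deg P,\quad\deg Q,\quad d_j[k'':k']\ \ (k''\text{ a factor of }k_j\otimes k').
\]
The group $\Pic X_{k'}$ is generated by $F$, $C$ and the total transforms of the exceptional curves indexed by the factors $k''$. On these classes $c_1(E)$ has degrees $\rho-r$, $\deg P+\deg Q$ and $d_j[k'':k']$. Finally $\chi(E)=\rho+\deg P-\sum d_j[k_j:k]$. Therefore $g_A=g_E$.
\end{proof}

The general bundle of a component need not be balanced. The next result reduces every component to the preceding case.

\begin{prop}
\label{prop:HN}
Let $M$ be a component. There are geometrically irreducible open stacks $\mathcal B_1,\dots,\mathcal B_s$ of fibrewise semistable sheaves, of slopes $a_1>\dots>a_s$, such that $\mathcal M$ is birational to the stack $\mathcal F$ of filtered sheaves
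\[
0=E_{\le0}\subset E_{\le1}\subset\dots\subset E_{\le s}=E,\qquad E_i=E_{\le i}/E_{\le i-1}\in\mathcal B_i .
\]
Moreover $\mathcal M\approx\mathcal B_1\times\dots\times\mathcal B_s$.
\end{prop}

\begin{proof}
Take a bundle $E$, over an extension of $k$, representing the generic point of $\mathcal M$. Extend its Harder--Narasimhan filtration on the generic fibre of $X\to\PP^1$ to a filtration by saturated subsheaves. Let $\mathcal B_i$ be an irreducible open neighbourhood of $E_i$ in the smooth stack of fibrewise semistable sheaves. For $i<j$ and any members of $\mathcal B_i$ and $\mathcal B_j$, restriction to a general fibre gives
\[
\Hom(E_i,E_j)=0,\qquad\Ext^2(E_j,E_i)=\Hom(E_i,E_j(K_X))^*=0 .
\]
By the second vanishing and the proof of Lemma \ref{lem:ext}, $\mathcal F$ is smooth over $\prod\mathcal B_i$ with geometrically irreducible fibres. Suppose that a family has two filtrations in $\mathcal F$. By the first vanishing, $\Hom(E_{\le i},E/E'_{\le i})$ is zero on every fibre, hence on the family. So the filtrations agree, and $\mathcal F$ maps to the stack of sheaves by a monomorphism.

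Let $\mathcal F_0$ be the connected component of $\mathcal F$ containing our filtered bundle. It is integral. Its generic point maps to a generization of the generic point of $\mathcal M$, hence to that point, because $\mathcal M$ is a component. A dense open substack of $\mathcal F_0$ thus maps to the reduced stack $\mathcal M$ by a dominant monomorphism. By generic flatness this map is birational.

In particular $\mathcal F_0$ is geometrically irreducible. It dominates each $\mathcal B_i$, so these are geometrically irreducible and $\mathcal F=\mathcal F_0$. The last assertion follows from Lemma \ref{lem:ext} by induction on $s$.
\end{proof}

\begin{defn}
With $E_1,\dots,E_s$ as in Proposition \ref{prop:HN}, put
\[
g_M(k')=\gcd\bigl(g_{E_1}(k'),\dots,g_{E_s}(k')\bigr),\qquad A_M=\prod_{j=0}^t\Mat_{g_M(k_j)}(k_j).
\]
\end{defn}

All values of $g_M$ divide $r$. So only finitely many algebras $A_M$ occur for given $X$ and $r$.

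\section{The birational type of the components}
\label{sec:structure}

We can now prove the classification in arbitrary rank.

\begin{thm}
\label{thm:stable}
Let $M$ be any component of $M_H(r,c_1,c_2)$.
\begin{itemize}
\item[(a)] $M$ is stably birational to $Z_{A_M}$, compatibly with the Brauer classes.
\item[(b)] The order of $\alpha_M$ in $\Br k'(M)$ is $g_M(k')$. If the general bundle $E$ of $M$ is balanced, then $g_M=g_E$.
\item[(c)] Let $M'$ be another component, possibly for a different rank and a different rational surface. Then $(M,\alpha_M)$ and $(M',\alpha_{M'})$ are stably birational if and only if $g_M=g_{M'}$.
\item[(d)] $M$ is dominated by a family of bundles parametrized by a rational variety. If $g_M(k)=1$, that is, if $\alpha_M=0$, then $M$ is stably rational.
\end{itemize}
\end{thm}

\begin{proof}
Propositions \ref{prop:balanced} and \ref{prop:HN} give $\mathcal M\approx\B A$, where $g_A=g_M$ and each factor of $A$ has the form $\Mat_d(k_j)$. For such a factor, $g_{A_M}(k_j)$ divides $g_M(k_j)=g_A(k_j)$, which divides $d$. So Proposition \ref{prop:algebras}(a) applies in both directions, and
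\[
\mathcal M\approx\B A\approx\B A\times\B A_M\approx\B A_M\approx\mathcal Z_{A_M}.
\]
Now (a), (c) and the first part of (b) follow from Lemma \ref{lem:noname} and Proposition \ref{prop:algebras}. If $E$ is balanced, Proposition \ref{prop:balanced}(a) applies to a dense open substack of $\mathcal M$ itself. Then $g_M=g_E$ by Proposition \ref{prop:algebras}(c).

For (d), let $\mathcal T$ be a tower over both $\mathcal M$ and $\B A$. Its pullback along $\operatorname{Spec}k\to\B A$ is a rational variety which dominates $\mathcal M$. If $g_M(k)=1$, then $g_M$ is identically one. Hence $\mathcal M\approx\mathcal Z_k$, and $Z_k$ is a plane.
\end{proof}

\begin{rmk}
If $H\cdot(K_X+F)<0$, stability gives $\Ext^2(E,E(-F))=0$. By Lemma \ref{lem:walter}(a) the general bundle is then balanced, which gives the formula of the introduction.
\end{rmk}

\begin{thm}
\label{thm:large}
Assume that $k$ has characteristic zero, and fix $X$ and $r$. There is an integer $N_0$, independent of $H$, $c_1$ and $c_2$, such that every component $M$ with $\dim M\ge N_0$ is birational to $Z_{A_M}\times\PP^N$ for some $N$, and is rational if $g_M(k)=1$.
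\end{thm}

Every component has dimension at least $2rc_2-(r-1)c_1^2-r^2+1$. So the theorem applies to all components once the discriminant is large.

\begin{proof}
It suffices to find finitely many finitely generated extensions of $k$, depending only on $X$ and $r$, such that every $k(M)$ is purely transcendental over one of them. Indeed, add to this list $k$ and the fields $k(Z_{A_M})$. Any two stably isomorphic members of the list become isomorphic when we adjoin variables up to a large fixed transcendence degree $N_0$. Theorem \ref{thm:stable} then gives the result.

A stack $\mathcal X$ has a generic gerbe $\mathcal G$ over $K=k(\mathcal X)$. Let $G$ be its geometric automorphism group and $G_u$ the unipotent radical. Dividing the automorphism groups by their unipotent radicals gives a gerbe over $K$ with reductive group $G/G_u$. We call it the \emph{core} of $\mathcal X$. Vector bundles on the core are semisimple. A simple bundle on $\mathcal G$ descends to the core, because its $G_u$-invariants form a nonzero subbundle.

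\medskip
{\em Step 1: construction of $\mathcal M$.}
Let $\mathcal X_0$ be the product of the stacks displayed in Proposition \ref{prop:balanced}(b) for $\mathcal B_1,\dots,\mathcal B_s$. By that proposition, Proposition \ref{prop:HN} and Lemma \ref{lem:ext}, we obtain $\mathcal M$ birationally from $\mathcal X_0$ by operations of two kinds. The first is passing to a gerbe with unipotent group, which does not change the core. The second is passing to the total space of a vector bundle $V$. The core of $\mathcal X_0$ is $\B A_0$, where $A_0$ belongs to a finite set of matrix algebras depending on $X$ and $r$. Let $\mathcal U$ denote the bundle defined by $U_{A_0}$, as well as its pullbacks.

We claim that, on the generic gerbe of each stage, every composition factor of $V$ occurs in $\End\mathcal U$. A geometric point of a stage is a diagram of sheaves and vector spaces, with linear maps and extension classes. Its automorphism group is $\Lambda^\times$, where $\Lambda$ is its finite-dimensional endomorphism algebra. The fibre of $\mathcal U$ is a $\Lambda$-module. The fibre of $V$ is a sum of Hom or Ext spaces, so it is a $\Lambda$-bimodule on which $\Lambda^\times$ acts by conjugation.

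The kernel of $\Lambda^\times\to\GL(\mathcal U)$ is unipotent, since this holds on $\mathcal X_0$ and is preserved by both operations. So no nonzero idempotent of $\Lambda$ annihilates $\mathcal U$, and every simple $\Lambda$-module occurs in $\mathcal U$. Each simple bimodule is the space of linear maps between two simple modules, hence a subquotient of $\End\mathcal U$. This proves the claim over $\bar K$. It follows over $K$, because Hom between bundles on the core commutes with field extension.

\medskip
{\em Step 2: simple steps.}
If $V'\subset V$ is a subbundle, a $V$-torsor is a $V'$-torsor over a $V/V'$-torsor. The property claimed in Step 1 passes to subquotients and to pullbacks. By induction on the rank, each operation of the second kind therefore splits into steps of the following form. We pass from a gerbe $\mathcal G$, with core $\mathcal R$, to the generic gerbe of a torsor $\mathcal P$ under a simple bundle $V$ that occurs in $\End\mathcal U$.

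The group $G_u$ acts trivially on $V$, so it acts on the fibre of $\mathcal P$ by translations. In characteristic zero these translations form a subbundle of $V$. There are two possibilities.

If this subbundle is $V$, then $G_u$ is transitive on the fibre. So $\mathcal P$ is a gerbe over $K$ whose group maps onto $G/G_u$ with unipotent kernel, and its core is $\mathcal R$.

If this subbundle is zero, then $\mathcal P$ descends to $\mathcal R$, where it is trivial by reductivity. So the core of $\mathcal P$ is the core of the total space of $V$ over $\mathcal R$. When $V$ is the trivial line bundle, this is the base change of $\mathcal R$ to $K(y)$.

\medskip
{\em Step 3: finiteness.}
We define a forest whose vertices are triples $(K,\mathcal R,\mathcal U)$, with $\mathcal R$ a reductive gerbe over $K$ and $\mathcal U$ a bundle on it. The roots are the finitely many triples $(k,\B A_0,\mathcal U)$. A vertex has one successor for each isomorphism class of nontrivial simple summands $V$ of $\End\mathcal U$. This successor is the core of the total space of $V$, with the semisimplified pullback of $\mathcal U$.

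Each vertex has finitely many successors. The group of a successor is the reductive quotient of a proper closed subgroup. So the pair consisting of the dimension and the number of components decreases lexicographically, and there is no infinite path. By K\"onig's lemma the forest is finite.

A purely transcendental extension of $K$ keeps simple bundles on $\mathcal R$ simple, since it preserves division algebras. It also commutes with the formation of cores. By Step 2 and induction, the core of $\mathcal M$ is the base change of a vertex to a purely transcendental extension. The fields of the vertices form the required list.
\end{proof}

We close the section by showing that all the models occur.

\begin{prop}
\label{prop:occur}
Let $X$ be the blowup of $S$ at distinct closed points $x_1,\dots,x_t$ of total degree $m$, and let $0<d_j<r$. Assume that $m>r^4$, or that $r=2$ and $m\ge3$. Then for some polarization there is a component $M$ of rank $r$ birational to the quotient
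\[
\Bigl(\prod_jR_{k_j/k}\Gr(r-d_j,r)\Bigr)\big/\PGL_r ,
\]
and $g_M=\gcd(r,g_A)$ for $A=\prod\Mat_{d_j}(k_j)$. In particular, for every matrix algebra $A$, some component on some rational surface is stably birational to $Z_A$.
\end{prop}

\begin{proof}
Put $V=k^r$. The trivial bundle on $S$ has no deformations. By Lemma \ref{lem:walter}(c), the bundles
\[
E=\ker\Bigl(V\otimes\OO_X\to\bigoplus W_j\otimes\OO_{D_j}\Bigr)
\]
form an open substack $[\prod R_{k_j/k}\Gr(r-d_j,r)/\GL_r]$ of the stack of bundles. They are balanced, with $g_E=\gcd(r,g_A)$. It remains to find one that is stable, and for this we work over $\bar k$. We then have $m$ quotients $V\to W_x$, of dimensions $d_x$.

For a subspace $V'\subset V$ of dimension $0<v<r$, let $w_x$ be the dimension of its image in $W_x$. For general quotients and every $V'$ we have
\begin{equation}
\label{eqn:git}
\sum w_x/v>\sum d_x/r .
\end{equation}
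For $r=2$ this follows from $m-1>m/2$. In general, a dimension count shows that $w_x=\min(v,d_x)$ for all but at most $\dim\Gr(v,r)<r^2$ points $x$. Since $\min(v,d_x)\ge vd_x/r+1/r$, we get $\sum(w_x-vd_x/r)\ge m/r-r^3>0$.

The divisor $H_n=n(F+C)-\sum D_j$ is ample for $n\ge n_1$, say, and $E$ has slope $-\sum d_x/r$. Let $E'\subset E$ have rank $0<v<r$. Then $-c_1(E')$ is effective. If $c_1(E')\cdot(F+C)<0$, then $c_1(E')\cdot H_n\le n_1-n$, so no such $E'$ destabilizes for $n\gg0$. Otherwise $-c_1(E')$ is exceptional and its space of sections is one-dimensional. The Pl\"ucker coordinates of $E'$ are then constant, so $E'\subset E\cap(V'\otimes\OO)$ for some $V'$ of dimension $v$. The latter sheaf has slope $-\sum w_x/v$, and \eqref{eqn:git} shows that $E$ is stable.

For the last assertion, take $r$ divisible by $g_A(k)$ and larger than all $d_j$. The function $g_A$ does not change if we merge factors with the same centre, taking the gcd of their sizes. Nor does it change if we add factors $\Mat_{d_1}(k')$ with $k'\supset k_1$. So we may assume that the centres are the residue fields of distinct points of $S$ of total degree greater than $r^4$. Then $g_M=g_A$.
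\end{proof}

\section{Computation in rank two}
\label{sec:two}

Throughout this section $r=2$. For an \'etale $k$-algebra $L$ of degree $m\ge3$, let $M_{0,L}$ be the quotient by $\PGL_2$ of the locus of distinct points in $R_{L/k}\PP^1$. It is a form of $M_{0,m}$.

Call the centre $x_j$ \emph{odd} if the coefficient of $D_j$ in $c_1$ is odd. Call it \emph{primary} if it is odd and does not lie over an earlier odd centre. Put
\[
L=\prod_{x_j\text{ primary}}k_j,\qquad m=\dim_kL .
\]

\begin{thm}
\label{thm:two}
Let $M$ be any component of $M_H(2,c_1,c_2)$.
\begin{itemize}
\item[(a)] If $g_M(k)=1$, then $M$ is rational.
\item[(b)] If $g_M(k)=2$, then all factors of $L$ have even degree. In this case $M$ is rational for $m\le4$, and birational to $M_{0,L}\times\PP^N$ for $m\ge6$.
\end{itemize}
If $k$ is algebraically closed or real closed, then $M$ is always rational.
\end{thm}

By Proposition \ref{prop:occur}, every $M_{0,L}$ occurs when $k$ is infinite. The proof of the theorem uses two lemmas on towers whose base need not be generically simple. The first is a version of Miyata's theorem \cite{Mi}.

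\begin{lem}
\label{lem:solvable}
If $G$ is a split connected solvable group and $\mathcal T\to\B G$ is a tower, then $k(\mathcal T)$ is purely transcendental over $k$.
\end{lem}

\begin{proof}
Each stage has the form $[Y/G]$ with $Y$ quasi-affine. A nonzero equivariant bundle on $Y$ has nonzero sections, hence a section that is an eigenvector for $G$. On a dense invariant open set, this section spans an invariant line subbundle. So we may refine the tower until all torsors have rank one.

For such a step, put $K=k(Y)$. The new field is $K(y)$, and the action preserves $K$, $K[y]$ and the degree in $y$. Here invariance means equality of the two pullbacks to $k(G\times Y)(y)$. The polynomial part of an invariant function is invariant. Continued fractions then show that $K(y)^G$ is the fraction field of $K[y]^G$. If $K[y]^G$ has a nonconstant element, take one, $f$, of least degree. Division with remainder gives $K[y]^G=K^G[f]$. So $K(y)^G$ is $K^G$ or $K^G(f)$.
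\end{proof}

\begin{lem}
\label{lem:torus}
Let $K'/K$ be a separable quadratic field extension, and let $\mathcal T\to\B R_{K'/K}\Gm$ be a tower over $K$. Assume that $\mathcal T$ is generically simple and that every stage has smooth connected generic stabilizer. Then $K(\mathcal T)$ is purely transcendental over $K$.
\end{lem}

\begin{proof}
By linear reductivity, the first torsor is a representation of the one-dimensional torus $T=R_{K'/K}\Gm/\Gm$. If it is trivial, we replace $K$ by its function field and continue. So assume that it is
\[
K^b\oplus K'_{a_1}\oplus\dots\oplus K'_{a_n},\qquad n\ge1,\quad a_i\ge1,
\]
where $z$ acts on $K'_a=K'$ by $(z/\bar z)^a$. The generic stabilizer in $T$ is $\mu_a$ with $a=\gcd(a_i)$, so $a=1$ by hypothesis. A monomial automorphism of $(R_{K'/K}\Gm)^n$ changes the exponents into $(1,0,\dots,0)$. The quotient of the first factor is $\Gm$, by the norm. This stage is therefore generically simple with rational function field, and Lemma \ref{lem:noname} handles the remaining ones.
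\end{proof}

We now prove Theorem \ref{thm:two}, according to the splitting of the general bundle on a general fibre.

\subsection{The case of unequal splitting}

Here $s=2$ in Proposition \ref{prop:HN}. Both factors have rank one, so $g_M=1$. By Proposition \ref{prop:balanced}(b), each $\mathcal B_i$ is birational to a tower over $\B\Gm^2$. Since $E$ is simple, $\Hom(E_2,E_1)=0$. By Lemma \ref{lem:ext}, $\mathcal M$ is birational to a tower over $\B\Gm^4$, and $M$ is rational by Lemma \ref{lem:solvable}.

\subsection{The case of equal splitting}

We use the notation of Proposition \ref{prop:balanced}; the odd centres are those with $d_j=1$. The residue field of an odd centre contains that of a primary one. Hence $g_M(k)=2$ exactly when $\deg P$, $\deg P'$ and the degrees of all factors of $L$ are even.

Reorder the blowups so that the centres lying over odd centres come last. Let $x_j$ be primary, with image $z_j\in\PP^1(k_j)$. The general $Q=P'/P$ is supported away from $z_j$, so $E^{(j-1)}$ coincides with the pullback of $P$ near $x_j$. The choice of $W_j$ is thus a point of $R_{k_j/k}\PP(P(z_j))$.

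Let $x_j$ be odd but not primary, and let $x_i$ be the last odd centre below it. Near $x_j$, the sheaf $E^{(j-1)}$ is the pullback of $E^{(i)}$. The subbundle $\OO(1)\subset E^{(i)}|_{D_i}$ gives a canonical line in $E^{(j-1)}(x_j)$. The quotients $W_j$ which do not kill this line form a torsor under a vector bundle. It follows that $\mathcal M$ is birational to a tower over
\[
\mathcal Y=\Bigl[\Bigl(\Hom(P,P')\times\prod_{x_j\text{ primary}}R_{k_j/k}\PP(P(z_j))\Bigr)\Big/\Aut P\times\Aut P'\Bigr].
\]
At every stage of this tower, and of those below, the stabilizers are unit groups of endomorphism algebras. So they are smooth and connected. A general $\varphi\in\Hom(P,P')$ induces an isomorphism $\varphi_0$ of the fibres at $0\in\PP^1$.

\medskip
{\em Suppose that $\deg P$ or $\deg P'$ is odd.}
A rigid bundle of rank two and odd degree has a canonical line subbundle, and its automorphism group is split solvable. If both degrees are odd, put $G=\Aut P\times\Aut P'$. If only one is odd, use $\varphi_0$ to carry the canonical line to the fibre of the other bundle. The automorphism group $\GL_2$ of that bundle is transitive on lines. So we may fix lines $l\subset P(0)$ and $l'\subset P'(0)$, replace the group by their stabilizer $G$, and replace $\Hom(P,P')$ by the linear subspace where $\varphi_0(l)\subset l'$.

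In either case $G$ is split connected solvable and preserves a line subbundle of $P$. Each $\PP(P(z_j))$ therefore has an invariant affine chart. Thus $\mathcal Y$ is birational to a tower over $\B G$, and $M$ is rational by Lemma \ref{lem:solvable}.

\medskip
{\em Suppose that both degrees are even.}
Write $P=V\otimes\OO(n)$ and $P'=V'\otimes\OO(n+b)$. Identifying $V'$ with $V$ by $\varphi_0$, we see that $\mathcal Y$ is birational to the vector bundle $\End(V)^b$ over
\[
\mathcal Q=[R_{L/k}\PP(V)/\GL(V)].
\]
If $m\ge3$, then $\mathcal Q$ is generically simple, and Lemma \ref{lem:noname} shows that $M$ is birational to $M_{0,L}\times\PP^N$. It remains to prove rationality in the following five situations.

\smallskip
(i) {\em $L$ has a factor $k$.} Then $\mathcal Q$ is birational to a tower over the classifying stack of a Borel subgroup, and Lemma \ref{lem:solvable} applies.

\smallskip
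(ii) {\em $L=L_1\times L_2$, where $L_1=k[y]/(f)$ has odd degree $2q+1\ge3$.} We recall why $M_{0,L}$ is rational; compare \cite{FR}, \cite{HTZ}. Reduction modulo $f$ gives an equivariant map
\[
\PP(V\otimes k[y]_{\le q})\dashrightarrow R_{L_1/k}\PP(V)
\]
between varieties of dimension $2q+1$. The fibre through a general pair of polynomials $(u,v)$ is cut out by the linear condition $uv'\equiv u'v\pmod f$. For degree reasons this means $uv'=u'v$, so the fibre is one reduced point and the map is birational. The source is generically a trivial $\PGL(V)$-torsor over $\Gr(2,q+1)$. Hence $M_{0,L}$ is birational to $\Gr(2,q+1)\times R_{L_2/k}\PP^1$.

\smallskip
(iii) {\em Some factor $k'$ of $L$ is quadratic and embeds in all the others.} The group $\GL(V)$ has an open orbit on $R_{k'/k}\PP(V)$ with stabilizer $R_{k'/k}\Gm$. This stabilizer preserves a line over each of the other factors. So $\mathcal Q$ is birational to a tower over $\B R_{k'/k}\Gm$, and Lemma \ref{lem:torus} applies.

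\smallskip
(iv) {\em $m=0$.} Then $b\ge1$, since otherwise $E$ would be a sum of two line bundles. The companion matrix identifies the generic gerbe of $[\End V/\GL(V)]$ with $\B R_{K'/K}\Gm$. Here $K=k(\operatorname{tr},\det)$, and $K'$ is defined by the characteristic polynomial. Lemma \ref{lem:torus} applies again.

\smallskip
(v) {\em $m=4$.} Then $M_{0,L}$ is a unirational curve, so it is rational by L\"uroth's theorem.

\smallskip
Situations (i) and (ii) complete the proof of (a), and (iii)--(v) complete that of (b). If $k$ is algebraically closed or real closed, one of (i), (iii) and (iv) always holds. \qed

\section{Components that are not stably rational}
\label{sec:irrational}

The function $g_M$ also gives an obstruction to stable rationality. The argument is the restriction to cyclic subgroups familiar from the theory of tori \cite{CS}.

\begin{thm}
\label{thm:obstruction}
Let $M$ be a component of any rank, and let $K/k$ be a finite Galois extension with group $\Gamma$. Put
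\[
e=\operatorname{lcm}\{\,g_M(K^\gamma):\gamma\in\Gamma\,\}.
\]
If $g_M(k)$ does not divide $e$, then $M$ is not stably rational.
\end{thm}

\begin{proof}
Suppose that some purely transcendental extension of $k(M)$ equals $k(y)$, where $y=(y_1,\dots,y_n)$. Let $\beta\in\Br k(y)$ be the image of $e\alpha_M$. By Theorem \ref{thm:stable}(b), $\beta$ is nonzero and is split by every $K^\gamma(y)$. So $\beta$ lies in $H^2(\Gamma,K(y)^*)$ and vanishes on every cyclic subgroup of $\Gamma$.

Taking leading coefficients for a monomial order splits the $\Gamma$-module $K(y)^*$ as the sum of $K^*$ and the permutation module of divisors on affine space. For a subgroup $\Gamma'$ we have $H^2(\Gamma,\ZZ[\Gamma/\Gamma'])=\Hom(\Gamma',\QQ/\ZZ)$. A class in this group which vanishes on all cyclic subgroups is zero. Hence $\beta$ comes from a nonzero class $\beta_0\in\Br k$, and $e\alpha_M=\beta_0$ in $\Br k(M)$.

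By Theorem \ref{thm:stable}(d), $\alpha_M$ vanishes in a purely transcendental extension of $k$ containing $k(M)$. Since $\Br k$ injects into the Brauer group of that field, $\beta_0=0$. This is a contradiction.
\end{proof}

\begin{cor}
Let $p$ be a prime dividing $r$, and assume that the Sylow $p$-subgroups of $\operatorname{Gal}(\bar k/k)$ are not procyclic. Then some moduli space of stable bundles of rank $r$ on a rational surface has a component which is not stably rational. This applies to every $r\ge2$ over every number field.
\end{cor}

\begin{proof}
Choose $K/k$ Galois with finite group $\Gamma$ whose Sylow $p$-subgroups are not cyclic. Apply Proposition \ref{prop:occur} with all $d_j=1$, taking as residue fields the $K^\Delta$ for all cyclic $p$-subgroups $\Delta\subset\Gamma$. The field $k$ is infinite, so we may repeat these fields until $m>r^4$. All their degrees are divisible by $p$, so $p\mid g_M(k)$.

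Given $\gamma\in\Gamma$, let $\Delta$ be the Sylow $p$-subgroup of $\langle\gamma\rangle$. Then $g_M(K^\gamma)$ divides $[K^\Delta:K^\gamma]$, which is prime to $p$. Hence $p\nmid e$, and Theorem \ref{thm:obstruction} applies.
\end{proof}

The obstruction already appears for smooth irreducible moduli spaces with large $c_2$. The Galois action in the next example is of the biquadratic kind used in \cite{HTZ} for forms of $M_{0,m}$.

\begin{ex}
Let $X$ be the cubic surface obtained by blowing up $\PP^2_\QQ$ at three closed points in general position, with residue fields $\QQ(\sqrt2)$, $\QQ(\sqrt3)$ and $\QQ(\sqrt6)$. Let $D$ be the sum of the six exceptional lines, and put
\[
M(n)=M_{-K_X}(2,D,n).
\]
This space is nonempty for $n\gg0$ by \cite[Theorem 5.1.3]{HL}. A conic $f$ on $X_{\bar\QQ}$ satisfies $-K_X\cdot(K_X+f)=-1$. So by \cite[Theorem 1]{Wa}, $M(n)$ is smooth and geometrically irreducible whenever it is nonempty.

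Let $\ell$ be the pullback of a line. Since $K_X\cdot(K_X+\ell)=0$, the stable bundles $E$ and $E(K_X+\ell)$ have the same slope. Their determinants differ, so there is no nonzero map between them, and $\Ext^2(E,E(-\ell))=0$. By Lemma \ref{lem:walter}(a), a general $E$ is trivial on any given line that misses the six points. Blow up two further general rational points to obtain a surface over $S$. The pullback of a general $E$ is then balanced, so $g_{M(n)}=g_E$.

We have $\chi(E)=2-n$, and $D$ has even degree on every divisor defined over $\QQ$. Hence $g_{M(n)}(\QQ)=\gcd(2,n)$. On the other hand, every automorphism $\gamma$ of $K=\QQ(\sqrt2,\sqrt3)$ fixes one of the three quadratic fields. So some exceptional line is defined over $K^\gamma$, and $e=1$. By Theorems \ref{thm:two} and \ref{thm:obstruction}, a nonempty $M(n)$ is rational over $\QQ$ when $n$ is odd, and is not stably rational over $\QQ$ when $n$ is even.
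\end{ex}

\end{document}
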